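\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Polynomial-Time Substitute for the Hylland-Zeckhauser Scheme:\\
Truthfulness, Vanishing Envy and Constant Loss of Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hylland-Zeckhauser scheme aims at three goals in one-sided matching: efficiency, fairness and honest reporting. It is PPAD-hard to compute, and it can be manipulated unless the market is suitably large. We show that a constant loss of efficiency removes both obstacles. For every market with $n$ agents and $n$ goods, we give a polynomial-time mechanism that matches everyone, is exactly truthful, is envy-free up to a factor $1+3/n$, and is efficient up to a factor $14$. A second mechanism is exactly envy-free and is truthful up to a factor $1+3/n$, with the same efficiency. When utilities are ratings on a fixed scale, we obtain exact truthfulness and exact envy-freeness together, with an efficiency loss of $O(\log n)$. The main tool is an auction whose supply grows as a Yule process. In this auction the expected consumption of a good does not depend on how strongly it is contested.
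\end{abstract}

\section{Introduction}

A one-sided matching market has $n$ agents and $n$ goods. Agent $i$ has a private utility $u_{i,j}\ge 0$ for good $j$, every agent must receive exactly one good, and no money may be used. A mechanism collects the utilities and chooses a lottery over perfect matchings, described by a doubly stochastic matrix $x$. One would like it to be \emph{efficient}, \emph{envy-free} (nobody prefers another agent's lottery) and \emph{truthful} (nobody gains in expectation by lying).

Rankings do not carry enough information for the first goal. Suppose that all agents rank the goods in the order $1,2,\ldots,n$, and that agent $k$ has utility close to $1$ for the first $k$ goods and close to $0$ for the others. A mechanism that sees only rankings and treats equals equally must use the uniform lottery, which is worth about $k/n$ to agent $k$. Giving her good $k$ instead multiplies her utility by about $n/k$. The average of these factors is about $\ln n$.

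Hylland and Zeckhauser (HZ) \cite{hz79} used the cardinal utilities by selling probability shares in a market with equal budgets. Their equilibria are envy-free and Pareto optimal, but the scheme has two drawbacks. The first is computational. Chen, Chen, Peng and Yannakakis \cite{ccpy22} proved that approximate equilibria are PPAD-hard to find, and the hardness is now known to extend to constant error \cite{blxz26,openai26} and to three utility values \cite{pstv26}. The second concerns incentives. The scheme is only approximately truthful, and only in large markets where no agent has much effect on prices \cite{hmpy18}. Having many agents does not ensure this, since each good may be wanted by just a few of them. Indeed, no mechanism is truthful, symmetric and Pareto optimal \cite{zhou90}.

This leaves the question behind the study of the scheme: how much of the HZ program can a polynomial-time mechanism deliver in every market? Earlier answers give up a great deal on at least one goal. The polynomial-time mechanisms that lose a constant factor in efficiency \cite{tv24,gtv25} are not truthful. The truthful cardinal mechanism of \cite{acgh20} has no envy guarantee. Random serial dictatorship is truthful, but its envy ratio is $\sqrt2$ \cite{rsd26} and it uses only rankings.

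We show that one of fairness and truthfulness can be kept exactly, and the other up to a vanishing error, at a constant cost in efficiency. Call $x$ \emph{$\alpha$-efficient} if no other lottery multiplies the agents' utilities by more than $\alpha$ on average. Call it \emph{proportional} if every agent likes it at least as much as the uniform lottery. Formal definitions are in Section~\ref{sec:pre}.

\begin{theorem}[Main]\label{thm:main}
There are two randomized polynomial-time mechanisms for one-sided matching that always output a perfect matching and, for every $n$ and all utilities, are proportional and $14$-efficient. In addition:
\begin{enumerate}
\item the first is truthful and $(1+3/n)$-envy-free;
\item the second is envy-free and $(1+3/n)$-truthful.
\end{enumerate}
\end{theorem}

The theorem makes no assumption about copies of goods or about the distribution of utilities. It applies, for instance, when $n/2$ separate pairs of agents each compete for one good. Its efficiency guarantee implies that the geometric mean of the utilities is at least $1/14$ of that of any HZ equilibrium. To our knowledge no mechanism with either set of guarantees was known, even with unlimited computation.

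Utilities are often collected as ratings on a short scale. The HZ scheme is PPAD-hard already for the ratings $0,1,2$ \cite{pstv26}. For such inputs we remove the error altogether.

\begin{theorem}\label{thm:ratings}
When utilities and reports are integers in $\{0,1,\ldots,K\}$, there is a randomized polynomial-time mechanism that always outputs a perfect matching and is truthful, envy-free and $O(K^4\log n)$-efficient.
\end{theorem}

For comparison, an ordinal mechanism that is truthful and envy-free for all utilities cannot promise agents with distinct favorite goods more than a $2/n$ chance of getting them \cite{be23}.

\subsection{Proof Overview}

Every agent starts with the uniform lottery $\omega$. She may then replace a fraction $\alpha$ of it by a single good $j$, which is the trade $\alpha(e_j-\omega)$. The proof of Theorem~\ref{thm:main} has three parts: an auction that chooses the trades, a way to balance them, and a random supply that makes the balancing nearly harmless.

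\vspace{2mm}
\noindent{\bf The auction.}
Each good offers a sequence of \emph{seats} of decreasing size. We run the VCG auction for seats on the logarithms of the values, so that a payment shrinks the trade of the agent who makes it. This auction is truthful and envy-free. If the $k$-th seat has size about $1/k$, no good is heavily oversold and every agent obtains roughly her best good at market prices. However, the trades do not add up to zero. Their sum $D$ must be taken from somebody.

\vspace{2mm}
\noindent{\bf Balancing.}
The simplest remedy takes $D/n$ from every agent. This keeps envy-freeness, but an agent can now lie in order to change $D$. Alternatively, we can take from agent $i$ a share of the sum that arises when she is absent. This keeps truthfulness, but different agents now give up different things. In both cases the error is governed by the change in $D$ caused by one agent, divided by $n$.

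That change can be of order $n$. Let the seats have sizes $1,1/2,1/3,\ldots$, and let $s$ bidders like the same $s$ goods equally. Each good is consumed completely. When one more such bidder arrives, the prices of all $s$ goods rise together, and the consumption of all but one of them drops to $1/2$. The error is then a constant.

\vspace{2mm}
\noindent{\bf Yule seats.}
Our main idea is to draw the seats at random, so that the two effects of competition cancel exactly. As the logarithmic price $t$ of a good rises, each buyer's share $e^{-t}$ falls. We let each existing seat give birth to a new one at rate $1$ in $t$. The number of seats $N(t)$ is then a Yule process, and $N(t)e^{-t}$ is a martingale. We show that the VCG price is a stopping time for this process, whatever the bidders want and however the goods compete with each other. So the expected consumption of a good depends only on whether its \emph{first} seat is sold. A new bidder may move all the prices, but she causes at most one more first seat to be sold. Her effect on the expectation of $D$ is therefore $O(1)$, and the error becomes $O(1/n)$.

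For Theorem~\ref{thm:ratings}, we mix the first mechanism with a simple one in which every agent prefers her own lottery, by a margin larger than this error, to that of anyone with different preferences.

\subsection{Related Work}

Vazirani and Yannakakis \cite{vy21} placed exact HZ equilibria in FIXP and approximate ones in PPAD. After the hardness result of \cite{ccpy22}, Braverman, Liu, Xue and Zhou \cite{blxz26} proved hardness for constant error under the PCP-for-PPAD conjecture, a proof of which appears in \cite{openai26}. Liu, Tao and Yan \cite{lty26} proved FIXP-completeness and gave an algorithm with additive error about $0.0756$. These algorithms and reductions take the utilities as given and do not address incentives.

Tr\"obst and Vazirani \cite{tv24} showed that finding any envy-free and Pareto optimal lottery is PPAD-hard, and that maximizing Nash welfare gives envy and incentive ratios of $2$. Garg, Tao and V\'egh \cite{gtv25} compute an envy-free lottery that is approximately Pareto optimal with a factor close to $e^{1/e}$. They also show that the Probabilistic Serial rule \cite{bm01} loses a factor of at most $\ln n+1$, matching the order of a lower bound of \cite{ilwm17}. Neither rule is truthful. Impossibility results for truthful and envy-free ordinal mechanisms appear in \cite{sp20,be23}.

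The closest earlier work is that of Cole, Gkatzelis and Goel \cite{cgg13} and of Abebe, Cole, Gkatzelis and Hartline \cite{acgh20}. The former obtain truthfulness by withholding goods, a form of money burning \cite{hr08}. Their Partial Allocation mechanism is VCG on logarithms, and their Strong Demand Matching mechanism gives each agent a share of one good at minimal prices. Our auction is a relative of both. Both leave goods unallocated, which is not allowed here. The latter paper pads trades with the uniform lottery, as we do, and uses sampling to allocate everything. It gives each agent a $2^{-O(\sqrt{\log n})}$ fraction of her Nash bargaining utility. That is a guarantee for each agent, whereas our efficiency guarantee is an average over agents.

Several other ingredients are borrowed. Letting an excluded agent absorb the imbalance is the sink method of Green and Laffont \cite{gl79} and Faltings \cite{fal04}. The resulting pairwise exchanges resemble those of \cite{gc10,sp20}. The Yule martingale is classical \cite{an72}. Lemma~\ref{lem:generic} is an isolation argument in the style of \cite{mvv87}, and mixing with a mechanism that has strict incentives follows \cite{nst12}. We have not seen Yule supply used in mechanism design before.

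\section{Preliminaries}\label{sec:pre}

Let $[n]=\{1,\ldots,n\}$, let $e_j$ be the $j$-th unit vector, and let $\omega=\one/n$ be the uniform lottery. For a list $S$ we write $S+b$ and $S-b$ for adding and removing one entry.

\subsection{Matching Mechanisms}

Agent $i$ has a utility vector $u_i\in\R^n_{\ge0}$. We assume $u_i\ne0$, since a zero vector can be replaced by $\one$. An \emph{allocation} is a doubly stochastic matrix $x$, and its row $x_i$ is worth $u_i\cdot x_i$ to agent $i$. By the Birkhoff-von Neumann theorem, an allocation can be turned into a lottery over perfect matchings in polynomial time. We identify a randomized mechanism with the expected allocation $x(u)$ that it produces on the reports $u$.

\begin{definition}\label{def:main}
Let $\alpha,\beta\ge1$. A mechanism has the following properties if the stated conditions hold for all $u$, where $x=x(u)$.
\begin{enumerate}
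\item \emph{$\beta$-truthful}: $u_i\cdot x_i(u_i',u_{-i})\le\beta\, u_i\cdot x_i$ for all $i$ and all reports $u_i'$.
\item \emph{$\beta$-envy-free}: $u_i\cdot x_k\le\beta\, u_i\cdot x_i$ for all $i,k$.
\item \emph{Proportional}: $u_i\cdot x_i\ge u_i\cdot\omega$ for all $i$.
\item \emph{$\alpha$-efficient}: $\sum_{i}(u_i\cdot y_i)/(u_i\cdot x_i)\le\alpha n$ for every allocation $y$.
\end{enumerate}
We omit $\beta$ when it equals $1$.
\end{definition}

If $x$ is $\alpha$-efficient, then no allocation makes every agent more than $\alpha$ times better off. This is approximate Pareto optimality in the sense of \cite{ilwm17}. By the AM-GM inequality, $x$ also approximates the maximum Nash welfare within a factor $\alpha$.

We write $o_i=u_i\cdot\omega$ and $a_i=u_i-o_i\one$, and call $a_i$ the \emph{centered report}. Note that
\[
-o_i\le a_{i,j}\le u_{i,j}\qquad\text{and}\qquad \textstyle\sum_j u_{i,j}=no_i .
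\]
A \emph{trade} is a vector $t$ whose entries sum to zero, so that $u_i\cdot t=a_i\cdot t$. Our mechanisms depend only on the centered reports, up to positive scaling. Their guarantees therefore also hold after each agent's minimum utility is shifted to $0$, which is the most demanding normalization.

\subsection{Assignment Markets}

An assignment market has a list $S$ of bidders, a set of seats, and values $v_{i,s}\in\R\cup\{-\infty\}$. Each bidder has a finite value for more than $|S|$ seats. An \emph{assignment} gives each bidder a different seat of finite value, and $W(S)$ denotes the largest total value of an assignment. Surcharges $\pi_s\ge0$ are \emph{competitive} for an assignment if vacant seats have surcharge $0$ and each bidder's seat maximizes $v_{i,s}-\pi_s$.

\begin{theorem}[\cite{ss71,dem82,leo83}]\label{thm:assignment}
An assignment is optimal if and only if it has competitive surcharges, and all optimal assignments have the same competitive surcharges. There is a coordinatewise least vector of competitive surcharges. Under it, $\max_s(v_{i,s}-\pi_s)=W(S)-W(S-i)$ for every bidder $i$.
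\end{theorem}

The theorem is usually stated for bidders who may stay unassigned. The form above follows by adding a large constant to all finite values.

\section{The Two Mechanisms}

This section proves Theorem~\ref{thm:main}. For $n\le14$ the uniform allocation has all the required properties, because $u_{i,j}\le no_i$. From now on let $n\ge15$.

Section~\ref{sec:basic} describes the auction for a fixed table of seats, and Section~\ref{sec:construction} builds the mechanisms from it. Section~\ref{sec:correct} states four lemmas and derives the theorem. Three of them are proved in Section~\ref{sec:yule}. The fourth, which deals with sampling and rounding, is proved in Appendix~\ref{sec:finite}.

\subsection{Basic Facts}\label{sec:basic}

A \emph{table} $r$ gives each good $j$ a sequence of $n+1$ seats $(j,k)$, with \emph{reserves}
\[
0\le r_{j,1}\le r_{j,2}\le\cdots\le r_{j,n+1}.
\]
Let $S$ be a list of at most $n$ centered reports. A zero report takes no part in the auction and gets the trade $0$. Every other report $a_i$ has a positive entry and is a bidder. Her value for seat $(j,k)$ is $\ln a_{i,j}-r_{j,k}$ if $a_{i,j}>0$, and is $-\infty$ otherwise.

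The auction chooses an optimal assignment that fills the seats of each good in order. Let $N_j(S)$ be the number of bidders it assigns to good $j$. A bidder $i$ assigned to $j$ receives the trade
\[
t_i(S)=\frac{\exp\big(W(S)-W(S-i)\big)}{a_{i,j}}\,(e_j-\omega).
\]
We write $D(S)=\sum_{i\in S}t_i(S)$.

Rescaling a report changes neither the optimal assignments nor this formula. To break ties, the auction scales each bidder's largest entry to $1$, sorts the list, and computes optimal counts $(N_j)$. It then computes the best assignment with these counts by a deterministic algorithm that does not look at the reserves. In particular, $D(S)$ depends only on the table and the multiset of scaled reports.

The first lemma says that each agent chooses from a menu set by the others.

\begin{lemma}\label{lem:menu}
For every list $B$ of at most $n-1$ reports there are numbers $\alpha_j(B)\in(0,1]$ such that an agent who joins $B$ with report $a$ receives a trade maximizing $a\cdot t$ over the menu
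\[
M(B)=\{0\}\cup\{\alpha_j(B)(e_j-\omega):j\in[n]\}.
\]
If seat $(j,k)$ is vacant in the assignment chosen for $B$, then $\alpha_j(B)\ge e^{-r_{j,k}}$.
\end{lemma}
\begin{proof}
Let $W_{j,k}(B)$ be the optimal value for $B$ when seat $(j,k)$ is deleted, and define
\[
\ln\alpha_j(B)=\max_k\big(W_{j,k}(B)-r_{j,k}\big)-W(B).
\]
This is at most $0$, and it is at least $-r_{j,k}$ if $(j,k)$ is vacant. For $a\neq0$, the best assignment of $B+a$ that places $a$ at good $j$ has value $W(B)+\ln(a_j\alpha_j(B))$. So the auction places her at a good maximizing $a_j\alpha_j(B)$ and gives her the trade $\alpha_j(B)(e_j-\omega)$. Finally, $a\cdot(e_j-\omega)=a_j$.
\end{proof}

We write $U(a,B)=\max_j a_j\alpha_j(B)\ge0$ for the value of this menu to $a$.

Next take the least competitive surcharges. All occupied seats of a good $j$ have the same sum of reserve and surcharge, since otherwise an occupant would move. Call this sum the \emph{price} $P_j(S)$. Then $P_j(S)\ge r_{j,N_j(S)}$. If no seat of $j$ is occupied, put $P_j(S)=r_{j,1}$.

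\begin{lemma}\label{lem:ef}
Every bidder assigned to $j$ receives $e^{-P_j(S)}(e_j-\omega)$. Hence
\begin{equation}\label{eq:D}
D(S)=\sum_j N_j(S)\,e^{-P_j(S)}(e_j-\omega).
\end{equation}
Moreover, $a_i\cdot t_i(S)\ge a_i\cdot t_k(S)$ for all $i,k\in S$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:assignment}, a bidder $i$ at good $j$ has $\ln a_{i,j}-P_j=W(S)-W(S-i)$, and her good maximizes $a_{i,j}e^{-P_j}$. All three statements follow.
\end{proof}

\subsection{The Construction}\label{sec:construction}

\subsection*{Step 1: Drawing a Table}

For each good $j$, draw $r_{j,1}$ uniformly from $[0,1/10]$. For $k\in[n]$, draw $r_{j,k+1}-r_{j,k}$ from the exponential distribution with rate $k$. All draws are independent. The reserves of a good are thus the birth times of a Yule process started at time $r_{j,1}$. Expectations below are over this table unless stated otherwise.

\subsection*{Step 2: Balancing the Trades}

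Identify each agent with her centered report, so that $[n]$ is the list of all reports. For a table $r$ define a matrix $X=X(r)$. In the first mechanism its rows are
\begin{align}
X_i&=\omega+\frac1{4n}\sum_{k\ne i}\Big(t_i([n]-k)-t_k([n]-i)\Big)\label{eq:pair}\\
&=\omega+\frac1{4n}\sum_{k\ne i}t_i([n]-k)-\frac1{4n}D([n]-i).\label{eq:first}
\end{align}
In the second mechanism they are
\begin{equation}\label{eq:second}
X_i=\omega+\frac14\,t_i([n])-\frac1{4n}D([n]).
\end{equation}
Some entries of $X$ may be negative. To control them, let $Z_j(r)=\max_k k\,e^{-r_{j,k}}$. This number does not depend on the reports.

\begin{fact}\label{fact:feasible}
In both mechanisms, all rows and columns of $X$ sum to $1$. Moreover, $|X_{i,j}|\le1$ and $X_{i,j}\ge(3-Z_j)/(4n)$.
\end{fact}
\begin{proof}
Rows sum to $1$ because trades sum to zero. Columns sum to $1$ by the antisymmetry of the summands in \eqref{eq:pair}, or by the definition of $D$ in \eqref{eq:second}. Every entry of a trade $t_i$ lies in $[-1/n,1]$. By \eqref{eq:D} and $P_j\ge r_{j,N_j}$, the $j$-th entry of $D$ is at most $Z_j$. The two bounds follow.
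\end{proof}

\subsection*{Step 3: Averaging}

Draw $n^8$ independent tables, and round the numbers $e^{-r_{j,k}}$ to rationals as described in Appendix~\ref{sec:finite}. If the average of $Z_j$ over the rounded tables is at most $3$ for every $j$, take the average of their matrices $X$. Otherwise take the uniform allocation. By Fact~\ref{fact:feasible} the result is always an allocation. Output a perfect matching drawn from it.

\subsection{Proof of Correctness}\label{sec:correct}

The first lemma is the martingale identity on which the construction rests.

\begin{lemma}\label{lem:martingale}
For every list $S$ of at most $n$ reports and every good $j$,
\[
\E\Big[N_j(S)\,e^{-P_j(S)}\Big]=\E\Big[e^{-r_{j,1}}\cdot\one\{N_j(S)\ge1\}\Big].
\]
\end{lemma}

The second lemma bounds the effect of one report on the total trade, as valued by an arbitrary agent.

\begin{lemma}\label{lem:influence}
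Let $S$ be a list of at most $n-1$ reports and let $b$ be another report. Let $a$ be a centered report whose entries are at least $-o$, and put $\Delta=\E\big[a\cdot(D(S+b)-D(S))\big]$. Then
\[
-o\le\Delta\le\E\,U(a,S).
\]
Also, $\Delta\le2\,\E\,U(a,B)$ for every sublist $B$ of $S+b$ with at most $n-1$ entries.
\end{lemma}

The third lemma shows that every menu is as good as shopping at common prices whose average is a constant.

\begin{lemma}\label{lem:prices}
For every profile of reports there are $q_1,\ldots,q_n\ge1$ with $\sum_jq_j\le3.16\,n$ such that $\E\,\alpha_j(B)\ge1/q_j$ for every good $j$ and every proper sublist $B$ of $[n]$.
\end{lemma}

\begin{lemma}\label{lem:finite}
Step 3 can be carried out in polynomial time. For every profile, the expected allocation $x$ of the mechanism satisfies $|x_{i,j}-\E X_{i,j}|\le n^{-4}$ for all $i,j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas \ref{lem:martingale}--\ref{lem:finite}]
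Fix an agent $i$. Write $a=a_i$, $o=o_i$ and $w=u_i\cdot\E X_i$.

\vspace{1mm}
\noindent\emph{Exact properties.}
Fix any table. Both trades in the $k$-th summand of \eqref{eq:pair} come from the menu $M([n]-i-k)$, which does not depend on the report of $i$. If she is honest, the first trade is her favorite in this menu. The second does not depend on her report. So honesty maximizes her value for every summand, and makes that value nonnegative. Hence $X$ is truthful and proportional in the first mechanism.

In the second mechanism $X_i-X_k=(t_i([n])-t_k([n]))/4$, so $X$ is envy-free by Lemma~\ref{lem:ef}. Averaging over $k$ shows that it is proportional.

The choice between the two branches of Step 3 does not depend on the reports. These properties therefore hold for the output, for every outcome of the random tables. Proportionality also gives $w\ge o$.

\vspace{1mm}
\noindent\emph{A lower bound on utility.}
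For the first mechanism let $U$ be the average of $\E\,U(a,[n]-i-k)$ over $k\ne i$. For the second let $U=\E\,U(a,[n]-i)$. By \eqref{eq:D} and Lemma~\ref{lem:martingale}, for every list $S$ we have
\begin{equation}\label{eq:ED}
\E\,[a\cdot D(S)]=\sum_j a_j\,\E\Big[e^{-r_{j,1}}\one\{N_j(S)\ge1\}\Big].
\end{equation}
This is at most $\sum_ju_{i,j}=no$. So \eqref{eq:first} and \eqref{eq:second} both give
\begin{equation}\label{eq:utility}
w\ \ge\ \frac34\,o+\frac{n-1}{4n}\,U\ \ge\ \frac{n-1}{4n}\,(o+U).
\end{equation}
By Lemma~\ref{lem:finite}, replacing a row of $\E X$ by the corresponding row of $x$ changes its value to $i$ by at most $o/n^3\le w/n^3$. In particular, $u_i\cdot x_i\ge(1-n^{-3})w$.

\vspace{1mm}
\noindent\emph{Efficiency.}
Lemma~\ref{lem:prices} gives $U\ge a_j/q_j$, so $u_{i,j}=o+a_j\le q_j(o+U)$. By \eqref{eq:utility} and $n\ge15$,
\[
\frac{u_{i,j}}{u_i\cdot x_i}\le\frac{4n}{(n-1)(1-n^{-3})}\,q_j\le4.3\,q_j .
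\]
This holds for every $i$, with the same $q$. So for every allocation $y$,
\[
\sum_i\frac{u_i\cdot y_i}{u_i\cdot x_i}\le4.3\sum_jq_j<14n .
\]

\noindent\emph{Envy in the first mechanism.}
Fix $k\ne i$ and let $S=[n]-i-k$. By \eqref{eq:first},
\begin{equation}\label{eq:envy}
\begin{split}
4n(X_i-X_k)={}&\sum_{\ell\in S}\Big(t_i([n]-\ell)-t_k([n]-\ell)\Big)+\Big(t_i(S+i)-t_k(S+k)\Big)\\
&+\Big(D(S+i)-D(S+k)\Big).
\end{split}
\end{equation}
The sum over $\ell$ has nonnegative value to $i$ by Lemma~\ref{lem:ef}. So does the second term, by Lemma~\ref{lem:menu}. For the last term, Lemma~\ref{lem:influence} gives
\[
\E\big[a\cdot(D(S+i)-D(S))\big]\ge-o,\qquad
\E\big[a\cdot(D(S+k)-D(S))\big]\le2U.
\]
The second bound holds because each list $[n]-i-\ell$ with $\ell\neq i$ is a sublist of $S+k$. With \eqref{eq:utility} we obtain
\[
u_i\cdot\E[X_k-X_i]\le\frac{o+2U}{4n}\le\frac{2w}{n-1}.
\]
Passing from $\E X$ to $x$, and using $n\ge15$,
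\begin{equation}\label{eq:final}
u_i\cdot(x_k-x_i)\le\Big(\frac2{n-1}+\frac2{n^3}\Big)w\le\frac3n\,u_i\cdot x_i .
\end{equation}

\noindent\emph{Incentives in the second mechanism.}
Let $S=[n]-i$ and suppose that $i$ reports $b$. By Lemma~\ref{lem:menu}, her own trade does not improve. By \eqref{eq:second} and Lemma~\ref{lem:influence}, her value for $\E X_i$ therefore increases by at most
\[
\frac1{4n}\,\E\big[a\cdot(D(S+a)-D(S+b))\big]\le\frac{U+o}{4n}\le\frac w{n-1}.
\]
Apply Lemma~\ref{lem:finite} to both profiles. As in \eqref{eq:final}, her gain in the actual mechanism is at most $(3/n)\,u_i\cdot x_i$.
\end{proof}

\subsection{Analysis of the Yule Seats}\label{sec:yule}

We first show that the set of occupied seats is almost surely unique and grows with the list of bidders. We then prove Lemmas \ref{lem:martingale}, \ref{lem:influence} and \ref{lem:prices}.

\begin{lemma}\label{lem:generic}
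Fix a list $S$ and $\gamma\ge0$. With probability at least $1-10n(n+1)^2\gamma$, all assignments of value at least $W(S)-\gamma$ have the same counts $(N_j)$.
\end{lemma}
\begin{proof}
Fix a good $j$, and condition on all the draws of Step 1 except $r_{j,1}$. If some assignment has $k$ bidders at $j$, then the best one has value $c_k-kr_{j,1}$ for a constant $c_k$. For $k\ne k'$, these two values differ by at most $\gamma$ only when $r_{j,1}$ lies in an interval of length at most $2\gamma$. This has probability at most $20\gamma$. Take a union bound over $n$ goods and at most $(n+1)^2/2$ pairs.
\end{proof}

The reserves of a good are almost surely distinct. So Lemma~\ref{lem:generic} with $\gamma=0$ shows that, almost surely, all optimal assignments of $S$ occupy the same set of seats. Call this set $O(S)$.

\begin{lemma}\label{lem:monotone}
Almost surely, $O(S+b)$ consists of $O(S)$ and at most one more seat.
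\end{lemma}
\begin{proof}
We may assume $b\ne0$. Consider the symmetric difference of optimal assignments for $S$ and for $S+b$. Every bidder of $S$ has degree $0$ or $2$ in it. So it consists of cycles, one path from $b$ to a seat outside $O(S)$, and paths with seats at both ends. A path of the last kind can be switched in either assignment. The two switches change the values by opposite amounts, so optimality forces both changes to be zero. This gives an optimal assignment of $S$ that occupies different seats, a contradiction. Hence the only path is the one from $b$.
\end{proof}

We now describe the market as seen by a single good. Fix $S$, a good $j$, and the reserves of all other goods. Abbreviate $r_k=r_{j,k}$, $N=N_j(S)$ and $P=P_j(S)$. Let $V(k)$ be the best value of an assignment with exactly $k$ bidders at $j$, when the reserves of $j$ are not charged.

The function $V$ is finite on an interval of integers $[k_0,k_1]$. It is concave there, because it is the value of a transportation linear program, with integral optima, as a function of one right-hand side. Define
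\[
m_k=\begin{cases}+\infty&\text{if }k\le k_0,\\ V(k)-V(k-1)&\text{if }k_0<k\le k_1,\\ -\infty&\text{if }k>k_1.\end{cases}
\]
This sequence is nonincreasing and does not depend on the reserves of $j$. Almost surely $r_k\ne m_k$ for all $k$. Since $N$ maximizes $V(k)-r_1-\cdots-r_k$, we have
\begin{equation}\label{eq:count}
N\ge k\quad\Longleftrightarrow\quad r_k<m_k .
\end{equation}

\begin{claim}\label{claim:price}
If $N\ge1$, then $P=\max(r_N,m_{N+1})$.
\end{claim}
\begin{proof}
For a number $p$, let the \emph{$p$-market} be obtained by setting all reserves of $j$ to $p$. Let $\mu$ be the assignment chosen in the original market.

Take the least competitive surcharges of the original market and set those at $j$ to zero. The result is competitive for $\mu$ in the $P$-market, so $\mu$ is optimal there. This gives $V(N)-NP\ge V(N+1)-(N+1)P$, that is, $P\ge m_{N+1}$. We already know that $P\ge r_N$.

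Conversely, let $p=\max(r_N,m_{N+1})$. By \eqref{eq:count}, $m_{N+1}\le p\le m_N$ and $r_N\le p\le r_{N+1}$. The first pair of inequalities shows that $\mu$ is optimal in the $p$-market. Take competitive surcharges for it there. They vanish at $j$, because $j$ has a vacant seat with the same reserve as its occupied ones. Change the surcharge of $(j,k)$ to $p-r_k$ for $k\le N$. By the second pair of inequalities, the resulting vector is competitive for $\mu$ in the original market. Minimality gives $P\le p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
Keep the reserves of the other goods fixed. For $k\in[n+1]$ define
\[
Y_k=\begin{cases}k\,e^{-r_k}&\text{if }N\ge k,\\ N\,e^{-P}&\text{if }N<k.\end{cases}
\]
Then $Y_1=e^{-r_1}\one\{N\ge1\}$ and $Y_{n+1}=Ne^{-P}$. By \eqref{eq:count} and Claim~\ref{claim:price}, $Y_k$ is determined by $r_1,\ldots,r_k$. It suffices to show that $\E[Y_{k+1}\mid r_1,\ldots,r_k]=Y_k$.

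If $N<k$, then $Y_{k+1}=Y_k$. If $N\ge k$ and $m_{k+1}\le r_k$, then $N=k$ and $P=r_k$, so again $Y_{k+1}=Y_k$.

In the remaining case put $d=m_{k+1}-r_k\in(0,\infty]$. If the next increment is $s<d$, then seat $k+1$ is sold and $Y_{k+1}=(k+1)e^{-r_k-s}$. If it exceeds $d$, then $N=k$ and $P=r_k+d$. The conditional expectation is therefore
\begin{align*}
&\int_0^d k e^{-ks}\,(k+1)e^{-r_k-s}\,ds+e^{-kd}\,k\,e^{-r_k-d}\\
&\hspace{2cm}=ke^{-r_k}\big(1-e^{-(k+1)d}\big)+ke^{-r_k}e^{-(k+1)d}=Y_k.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Let $F_j$ be the event that seat $(j,1)$ belongs to $O(S+b)$ but not to $O(S)$. By Lemma~\ref{lem:monotone}, these events are almost surely disjoint, and no seat of $O(S)$ is vacated. Identity \eqref{eq:ED}, which uses only Lemma~\ref{lem:martingale}, gives
\[
\Delta=\sum_j\E\big[a_je^{-r_{j,1}}\one_{F_j}\big].
\]
Since $a_je^{-r_{j,1}}\ge-o$, we get $\Delta\ge-o$. On $F_j$ the seat $(j,1)$ is vacant for $S$, so $a_je^{-r_{j,1}}\le U(a,S)$ by Lemma~\ref{lem:menu}. Hence $\Delta\le\E\,U(a,S)$.

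For the last bound, \eqref{eq:count} shows that $F_j$ is almost surely determined by $r_{j,1}$ and the reserves of the other goods. It is thus independent of the increment $r_{j,2}-r_{j,1}$, and so is $r_{j,1}$. As $\E\,e^{-(r_{j,2}-r_{j,1})}=1/2$, we have
\[
\Delta=2\sum_j\E\big[a_je^{-r_{j,2}}\one_{F_j}\big].
\]
On $F_j$ we have $O(S+b)=O(S)\cup\{(j,1)\}$, so $(j,2)$ is vacant for $S+b$. By Lemma~\ref{lem:monotone} it is vacant for every sublist $B$. Hence $a_je^{-r_{j,2}}\le U(a,B)$ on $F_j$, and $\Delta\le2\,\E\,U(a,B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Let $N=N_j([n])$. Seat $(j,N+1)$ is vacant for every sublist $B$, so $\alpha_j(B)\ge e^{-r_{j,N+1}}$. By \eqref{eq:count}, the event $N\ge k$ is independent of $r_{j,k+1}-r_{j,k}$, whose mean is $1/k$. Therefore
\[
\E\,r_{j,N+1}=\frac1{20}+\E\sum_{k=1}^N\frac1k\le\frac1{20}+\E\ln(1+2N)\le\frac1{20}+\ln(1+2\,\E N).
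\]
Here we used $1/k\le\ln\frac{2k+1}{2k-1}$ and Jensen's inequality. Put $q_j=e^{1/20}\big(1+2\,\E N_j([n])\big)$. Jensen's inequality again gives $\E\,\alpha_j(B)\ge1/q_j$. Since $\sum_jN_j([n])\le n$, we have $\sum_jq_j\le3e^{1/20}n\le3.16\,n$.
\end{proof}

\section{Exact Guarantees for Ratings}

We now prove Theorem~\ref{thm:ratings}. Normalize every nonconstant vector of ratings to a vector $v$ with minimum $0$ and maximum $1$. Its entries are fractions with denominator at most $K$. Two different normalized vectors therefore differ by at least $1/K^2$ in some coordinate. Constant vectors are normalized to $0$.

In this section $a$ and $b$ denote centered normalized vectors. If $a\ne0$, then its largest and smallest entries differ by exactly $1$. So $1/2\le\|a\|_\infty\le1$ and $1/\sqrt2\le\|a\|_2\le\sqrt n$.

\subsection{Construction}

\paragraph{Menus with strict incentives.}
Let $\mathcal R$ be the set of powers of two in $[1/4,\sqrt n]$, and let $L=|\mathcal R|=O(\log n)$. For $R\in\mathcal R$ consider the menu
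\[
\{z\in\R^n:\ \|z\|_2\le R,\ \|z\|_\infty\le1\}.
\]
Let $z_R(b)$ be obtained by truncating the entries of $\lambda b$ to $[-1,1]$, where $\lambda\in(0,\infty]$ is as large as the bound $\|z\|_2\le R$ allows. Put $z_R(0)=0$. By the KKT conditions, $z_R(b)$ maximizes $b\cdot z$ over the menu. Let $z(b)$ be the average of $z_R(b)$ over $\mathcal R$.

Put $\sigma=1/(256K^4L)$. Compute from $b$, deterministically, a rational vector in $[-1,1]^n$ that is within $\sigma/(4n)$ of $z(b)$ in every coordinate. Subtract its mean from each entry, and call the resulting trade $h(b)$. Define
\[
y_i=\omega+\frac1{4n}\Big(h(a_i)-\frac1n\sum_kh(a_k)\Big).
\]
The entries of $h$ lie in $[-2,2]$, so $y$ is an allocation.

\paragraph{The mixture.}
Let $x$ be the first mechanism of Theorem~\ref{thm:main}, and put $\theta=\sigma/48$. The new mechanism is $(1-\theta)y+\theta x$.

\subsection{Proof of Correctness}

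\begin{lemma}\label{lem:strict}
If $a\ne0$ and $b\ne a$, then $a\cdot(h(a)-h(b))\ge\sigma/2$.
\end{lemma}
\begin{proof}
Choose $R\in\mathcal R$ such that $\lambda=R/\|a\|_2$ lies in $(1/4,1/2]$. Then $z_R(a)=\lambda a$, and its entries have absolute value at most $1/2$. Let $z'=z_R(b)$ and $d=\|\lambda a-z'\|_\infty$. We claim that $d\ge1/(16K^2)$.

If $b=0$, then $d\ge\lambda/2\ge1/8$. If $\|z'\|_\infty=1$, then $d\ge1/2$. Otherwise no entry is truncated, and $z'=\lambda'b$ for some $\lambda'>0$. Let $v$ and $v'$ be the normalized vectors behind $a$ and $b$. Comparing the ranges of $\lambda a$ and $\lambda'b$ gives $|\lambda-\lambda'|\le2d$. Subtracting their minima gives $\|\lambda v-\lambda'v'\|_\infty\le2d$. Hence $\lambda\|v-v'\|_\infty\le4d$, which proves the claim.

Since $\|z'\|_2\le R=\|\lambda a\|_2$,
\[
a\cdot(\lambda a-z')\ge\frac{\|\lambda a-z'\|_2^2}{2\lambda}\ge d^2\ge\frac1{256K^4}.
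\]
For every other radius, $a\cdot(z_R(a)-z_R(b))\ge0$. So $a\cdot(z(a)-z(b))\ge\sigma$. Rounding changes each of the two values by at most $\sigma/4$, and subtracting the mean does not affect them.
\end{proof}

\paragraph{Truthfulness.}
The report of agent $i$ enters $y_i$ only through a positive multiple of $h(a_i)$. So $y$ is truthful by Lemma~\ref{lem:strict}. As $x$ is truthful, so is the mixture.

\paragraph{Envy-freeness.}
An agent with constant ratings envies nobody. Let $a_i\ne0$, let $v_i$ be her normalized vector, and let $k\ne i$. For $n\le14$ the allocation $x$ is uniform and the claim follows from Lemma~\ref{lem:strict}, so let $n\ge15$.

If $a_k=a_i$, then $y_k=y_i$. In addition, the last term of \eqref{eq:envy} is zero for every table, so $i$ does not envy $k$ in $x$.

If $a_k\ne a_i$, then Theorem~\ref{thm:main}, applied to the normalized utilities, gives $v_i\cdot(x_k-x_i)\le3/n$. Lemma~\ref{lem:strict} gives $v_i\cdot(y_i-y_k)\ge\sigma/(8n)$. So in the mixture $i$ prefers her own lottery by at least
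\[
(1-\theta)\frac{\sigma}{8n}-\frac{3\theta}n\ \ge\ \frac\sigma{16n}-\frac\sigma{16n}=0 .
\]

\paragraph{Efficiency.}
Every agent gets at least $\theta$ times her utility in $x$. The mixture is thus $(14/\theta)$-efficient, and $14/\theta=O(K^4\log n)$. This completes the proof of Theorem~\ref{thm:ratings}.

\section{Discussion}

Although HZ equilibria are hard to compute and open to manipulation, a polynomial-time mechanism can be exactly truthful and almost exactly envy-free in every market, while losing only a constant factor in efficiency. We have not optimized this constant or the running time.

We do not obtain exact truthfulness, exact envy-freeness and constant efficiency at once. Theorem~\ref{thm:main} leaves an error of $3/n$ in one of the first two properties. Theorem~\ref{thm:ratings} removes it only for bounded ratings, and at a logarithmic cost. Whether all three can hold for arbitrary utilities is the main question that we leave open. By \eqref{eq:envy} and \eqref{eq:ED}, the only remaining source of envy in $\E X$ is the sale of first seats. It would also be interesting to combine our envy bound with an efficiency guarantee for each individual agent.

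\appendix
\section{Sampling and Rounding}\label{sec:finite}

We prove Lemma~\ref{lem:finite}. Recall that $n\ge15$, and let $\delta=n^{-12}$.

\paragraph{Rounding a table.}
The ratio $e^{-r_{j,k+1}}/e^{-r_{j,k}}$ is distributed as the maximum of $k$ independent uniform variables on $[0,1]$. A table is thus a function of $O(n^3)$ uniform variables. Read $O(\log n)$ bits of each. Unless one of these variables is smaller than a suitable inverse polynomial, the bits determine every $e^{-r_{j,k}}$ to relative accuracy $\delta/10$. So we can compute rationals $e^{-\tilde r_{j,k}}\in(0,1]$, nonincreasing in $k$, such that $|\tilde r_{j,k}-r_{j,k}|\le\delta$ for all $j,k$, except with probability $n^{-10}$.

In every case $\tilde r$ is a valid table, so Section~\ref{sec:basic} and Fact~\ref{fact:feasible} apply to it. An optimal assignment maximizes a product of the rationals $a_{i,j}e^{-\tilde r_{j,k}}$. It can be found in polynomial time by the Hungarian method in multiplicative form. The numbers $\exp W(S)$ are rational, so $X(\tilde r)$ is computed exactly.

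\paragraph{The effect of rounding.}
Suppose that the rounding is accurate. Then the value of every assignment changes by at most $n\delta$. The matrix $X$ uses the trades of at most $n$ lists. Apply Lemma~\ref{lem:generic} to each with $\gamma=2n\delta$. Except with probability $20n^3(n+1)^2\delta\le23n^{-7}$, each list has the same optimal counts under $r$ and $\tilde r$. By our tie-breaking rule it then has the same assignment. Each trade changes by a factor between $e^{-2n\delta}$ and $e^{2n\delta}$, so each entry of $X$ changes by at most $3n\delta$.

\paragraph{The test in Step 3.}
For a fixed good, the sequence $ke^{-r_{j,k}}$ is a martingale, because $\E\,e^{-(r_{j,k+1}-r_{j,k})}=k/(k+1)$. Its second moments satisfy
\[
\E\big(ke^{-r_{j,k}}\big)^2\le k^2\prod_{\ell=1}^{k-1}\frac\ell{\ell+2}=\frac{2k}{k+1}\le2 .
\]
Doob's inequality gives $\E\,Z_j(r)^2\le8$. Since $Z_j(\tilde r)\le n+1$ always, it follows that $\E\,Z_j(\tilde r)^2\le8.1$ and $\E\,Z_j(\tilde r)\le2.85$. By Chebyshev's inequality, the average of $n^8$ independent copies exceeds $3$ with probability at most $360n^{-8}$. So the test fails with probability at most $360n^{-7}$.

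All matrices involved have entries in $[-1,1]$. Adding the errors,
\[
|x_{i,j}-\E X_{i,j}|\le3n\delta+2\big(n^{-10}+23n^{-7}+360n^{-7}\big)\le770n^{-7}\le n^{-4}.
\]
This proves Lemma~\ref{lem:finite}.

\end{document}
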